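\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarkNoNumber}{Remark}

\newcommand{\Class}{\mathsf{Class}}
\newcommand{\SET}{\mathsf{SET}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}
\title{On Small Supports for Functors on Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Ad\'amek, Milius and Velebil that all endofunctors of
the category of classes are set-based is proved by a single diagonal
step. Neither Tarski's theorem on almost disjoint families nor
Trnkov\'a's theorem on intersections is needed. The proof works for
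sets of cardinality at most $\lambda$, for any infinite $\lambda$, and
a variant of it avoids the Axiom of Choice. Terminal coalgebras and
initial algebras are then derived with full proofs.
\end{abstract}

\maketitle

\section{Introduction: One Diagonal is Enough}

Ji\v{r}\'{\i} Ad\'amek, Stefan Milius and Ji\v{r}\'{\i}
Velebil~\cite{amv} discovered that an endofunctor $F$ of the category
of classes has no room for anything large: each element of $FX$ comes
from a small subset of $X$. From this theorem they deduced that $F$ has
a terminal coalgebra and an initial algebra. Their proof combines a
result of infinite combinatorics with a structure theorem for set
functors. In Section~\ref{sec:supports} we do without both. We list the
images of the given element under the graphs of all functions,
diagonalize once against that list, and read off the small subset.
Section~\ref{sec:coalgebras} completes the passage to coalgebras and
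algebras by standard methods.

The setting is that of~\cite{amv}. We work in $\mathsf{ZFC}$ and write
$\SET_{\leq\lambda}$ for the category of sets with at most $\lambda$
elements. An uncountable strongly inaccessible cardinal $\kappa$ is
fixed, {\em small} means of cardinality less than $\kappa$, and
\[
\Class=\SET_{\leq\kappa}.
\]
A cardinal is identified with the set of all ordinals below it.

\section{All Elements Have Small Supports}
\label{sec:supports}

Let us say that a subset $m:M\hookrightarrow X$ {\em supports} an
element $x\in FX$ if $x\in Fm[FM]$. If a function $h:Z\to X$ takes its
values in $M$, then it factorizes through $m$, so $M$ supports every
value of $Fh$. In particular, supersets of supports are supports.
Following Peter Aczel and Nax Mendler~\cite{am}, one calls $F$
{\em set-based} if all elements of all the classes $FX$ have small
supports.

The idea that an element without a small support forces $FX$ to be big
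goes back to V\'aclav Koubek~\cite{k1,k2}; for related work on functors
on classes see Daniela Cancila, Furio Honsell and Marina
Lenisa~\cite{chl}. The next theorem is that of~\cite[Section~2]{amv}.

\begin{theorem}
\label{th:main}
All functors $F:\Class\to\Class$ are set-based.
\end{theorem}

\begin{remarkNoNumber}
Inaccessibility plays no role here. Let $\lambda$ be any infinite
cardinal and $F$ any endofunctor of $\SET_{\leq\lambda}$. We show that
each $x\in FX$ has a support of cardinality less than $\lambda$. This
is stated in~\cite{amv} for regular $\lambda$; for singular $\lambda$
see \cite[Remark~2.12]{a2}.
\end{remarkNoNumber}

\begin{proof}[Proof of Theorem and Remark]
If $\card X<\lambda$, the support $X$ will do. Otherwise we can assume,
up to a bijection, that $X=\lambda$. For $f:\lambda\to\lambda$ consider
the graph
\[
\hat f:\lambda\to\lambda\times\lambda,\qquad \hat f(j)=(j,f(j)).
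\]
The elements $F\hat f(x)$ all lie in $F(\lambda\times\lambda)$, so there
are at most $\lambda$ of them. List them, with repetitions allowed, as
$F\hat f_i(x)$, $i<\lambda$. For every $j<\lambda$ choose
\[
d(j)\in\lambda\setminus\{f_i(j)\mid i\leq j\},
\]
which is possible because fewer than $\lambda$ values are excluded. The
element $F\hat d(x)$ is on our list, say $F\hat d(x)=F\hat f_i(x)$.
Define $r:\lambda\times\lambda\to\lambda$ by
\[
r(j,k)=
\begin{cases}
j&\text{if $k=d(j)$,}\\
0&\text{otherwise.}
\end{cases}
\]
Then $r\hat d=\id$, and therefore
\[
x=Fr\bigl(F\hat d(x)\bigr)=Fr\bigl(F\hat f_i(x)\bigr)=F(r\hat f_i)(x).
\]
The function $r\hat f_i$ sends each $j$ to $j$ or to $0$, and for
$j\geq i$ it sends it to $0$, since $f_i(j)\neq d(j)$. Thus $x$ is
supported by $\{j\mid j\leq i\}$, a set of cardinality less than
$\lambda$.
\end{proof}

\begin{remark}
The proof in~\cite{amv} first replaces $F$, by a theorem of V\v{e}ra
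Trnkov\'a, with a functor preserving finite intersections. It then
takes, by a theorem of Alfred Tarski~\cite{ta}, more than $\lambda$
almost disjoint subsets of $X$, arranges that they all have cardinality
$\lambda$, copies $x$ into each, and forms the pullback of two subsets
whose copies coincide. The later proof of Ji\v{r}\'{\i} Ad\'amek
\cite[Proposition~2.11]{a2}, which covers further categories, follows
the same plan with absolute pullbacks.

Our functions $d$ and $r$ both have ancestors there. The choice of $d$
is the classical step which, iterated $\lambda^+$ times, produces an
almost disjoint family of functions, see~\cite[Chapter~9]{j}. And $r$ is
a retraction of the kind used in proving Trnkov\'a's result that set
functors preserve nonempty finite intersections, see~\cite{tr} and
\cite[Corollary~2.8]{a2}. The saving comes from diagonalizing against
a list supplied by $F$ itself. One step then suffices, and no family of
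more than $\lambda$ almost disjoint sets has to be built. Moreover, the
equation $x=F(r\hat f_i)(x)$ exhibits the support directly, so no
pullback is formed and $F$ is never modified.
\end{remark}

In~\cite{amv} the result is also given in two equivalent forms. They
follow by well-known arguments (compare~\cite{amsw}), which we include.

\begin{corollary}
\label{cor:accessible}
Let $\lambda$ be an infinite regular cardinal and $F$ an endofunctor of
$\SET_{\leq\lambda}$. Then $F$ is a quotient of a polynomial functor
with arities less than $\lambda$, and $F$ preserves $\lambda$-filtered
colimits.
\end{corollary}

\begin{proof}
With $n$ ranging over cardinals, the functions
\[
\coprod_{n<\lambda}Fn\times X^n\to FX,\qquad
(\sigma,f)\mapsto Ff(\sigma),
\]
are natural in $X$. They are surjective because each element of $FX$
has a support of some cardinality $n<\lambda$.

Let $c_i:D_i\to C$ be a $\lambda$-filtered colimit in
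$\SET_{\leq\lambda}$. It is also a colimit among all sets: the
comparison map from the latter colimit to $C$ induces a bijection on
functions into $\{0,1\}$, so it is bijective. If $C=\emptyset$, the
diagram is constant and its colimit is preserved. For $C\neq\emptyset$
we check the two conditions that characterize filtered colimits of sets.
\begin{enumerate}
\item {\em Each $x\in FC$ is a value of some $Fc_i$.} Indeed, the
      inclusion of a support of $x$ of cardinality less than $\lambda$
      factorizes through some $c_i$.
\item {\em If $Fc_i(x)=Fc_i(x')$, then $Fw(x)=Fw(x')$ for a connecting
      morphism $w$.} After moving along a connecting morphism we can
      assume $D_i\neq\emptyset$, and choose $s:C\to D_i$ with
      $c_isc_i=c_i$. Let $m:M\hookrightarrow D_i$ support both $x$ and
      $x'$, with $\card M<\lambda$. Since $c_i$ merges $m$ and $sc_im$,
      so does some connecting morphism $w:D_i\to D_j$. Hence
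      \[
      Fw(x)=F(wsc_i)(x)=F(wsc_i)(x')=Fw(x').\qedhere
      \]
\end{enumerate}
\end{proof}

Benno van den Berg and Federico De Marchi~\cite{bd} have commented on
the amount of set theory used in~\cite{amv}, and in~\cite{amsw} the
theorem is quoted under the assumption that all proper classes are in
bijection. If classes are taken to be the subsets of a stage $V_\delta$
of the cumulative hierarchy, then no form of choice is needed. One lets
Cantor's theorem do the diagonalization, using the familiar device of
coding a set by its initial segments. This variant is not used later.

\begin{proposition}[in $\mathsf{ZF}$]
Let $\delta$ be a limit ordinal and $F$ an endofunctor of the category
of all subsets of $V_\delta$ and all functions between them. Then each
$x\in FX$ is supported by $X\cap V_\alpha$ for some $\alpha<\delta$.
\end{proposition}

\begin{proof}
The case $X=\emptyset$ is trivial, so fix $v_0\in X$. For
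$A\subseteq V_\delta$ define an injection
\[
b_A:X\to V_\delta,\qquad b_A(v)=(v,\,A\cap V_{\rank v}).
\]
Since $Fb_A(x)\in FV_\delta\subseteq V_\delta$, Cantor's theorem yields
$A\neq B$ with $Fb_A(x)=Fb_B(x)$. Take $\alpha<\delta$ such that
$V_\alpha$ contains $v_0$ and an element of the symmetric difference of
$A$ and $B$. Let $r:V_\delta\to X$ send each $b_A(v)$ to $v$, and all
other elements to $v_0$. Then
\[
x=F(rb_A)(x)=F(rb_B)(x).
\]
The value $rb_B(v)$ is $v$ if $b_B(v)=b_A(v)$, and $v_0$ otherwise. The
first case requires $\rank v<\alpha$, so all these values lie in
$X\cap V_\alpha$.
\end{proof}

\section{All Functors Have Terminal Coalgebras and Initial Algebras}
\label{sec:coalgebras}

Throughout this section $F$ is an arbitrary endofunctor of $\Class$.
A {\em coalgebra} is a function $\alpha:A\to FA$, and a homomorphism
from it to $\beta:B\to FB$ is a function $h:A\to B$ with
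$\beta h=Fh\cdot\alpha$. Algebras and their homomorphisms are dual.

That set-based functors have terminal coalgebras is the theorem of
Peter Aczel and Nax Mendler~\cite{am}; other proofs are due to Michael
Barr~\cite{b} and to the authors of~\cite{amv}. We follow the original
idea of gluing all small coalgebras together, and claim no novelty for
this section.

\begin{lemma}
\label{lem:small}
Each small subset of a coalgebra $\alpha:A\to FA$ is contained in a
small subcoalgebra $m:N\hookrightarrow A$. A homomorphism into $A$ with
values in $N$ is also a homomorphism into $N$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:main}, choose a small support $M_a$ of $\alpha(a)$
for every $a\in A$. Starting from the given subset $N_0$, put
\[
N_{n+1}=N_n\cup\bigcup_{a\in N_n}M_a
\qquad\text{and}\qquad
N=\bigcup_{n<\omega}N_n.
\]
Since $\kappa$ is regular and uncountable, $N$ is small. It supports
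$\alpha(a)$ for all $a\in N$, so there is $\nu:N\to FN$ with
$Fm\cdot\nu=\alpha m$.

Let $\sigma:S\to FS$ be a coalgebra and $k:S\to N$ a function such that
$mk$ is a homomorphism. Then $Fm\cdot\nu k=Fm\cdot Fk\cdot\sigma$. If
$N\neq\emptyset$, then $m$ is a split monomorphism and we can cancel
$Fm$. If $N=\emptyset$, then $S=\emptyset$ and the claim is trivial.
\end{proof}

\begin{theorem}
\label{th:terminal}
The functor $F$ has a terminal coalgebra, namely the colimit of all
small coalgebras.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the category of all coalgebras $\sigma:S\to FS$
carried by small cardinals, and all their homomorphisms. It has at most
$\kappa$ objects, since $\kappa^n\leq\kappa$ for $n<\kappa$. Hence the
colimit $c_S:S\to T$ of the underlying sets is a class. The cocone
$Fc_S\cdot\sigma$ induces $\tau:T\to FT$, for which all $c_S$ are
homomorphisms.

By a {\em probe} of a coalgebra $\alpha:A\to FA$ we mean a homomorphism
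$g:S\to A$ with $S$ in $\mathcal S$. By Lemma~\ref{lem:small} the probes
are jointly surjective, and any two probes $g:S\to A$, $g':S'\to A$
factorize as $g=mk$, $g'=mk'$, where $m:N\to A$ is an injective probe
and $k,k'$ lie in $\mathcal S$. If $g(s)=g'(s')$, then $k(s)=k'(s')$,
whence
\[
c_S(s)=c_Nk(s)=c_Nk'(s')=c_{S'}(s').
\]
Consequently, there is a unique function $h_A:A\to T$ with
\begin{equation}
\label{eq:probe}
h_Ag=c_S\qquad\text{for all probes $g:S\to A$.}
\end{equation}
It is a homomorphism, because for every probe $g$ we have
\[
\tau h_Ag=\tau c_S=Fc_S\cdot\sigma=Fh_A\cdot Fg\cdot\sigma
=Fh_A\cdot\alpha g.
\]

For uniqueness, observe that the colimit injections are probes of $T$.
Thus $h_Tc_S=c_S$ for all $S$, which gives $h_T=\id$. If $f:A\to T$ is
any homomorphism and $g:S\to A$ is a probe, then $fg$ is a probe of $T$,
and so $fg=h_Tfg=c_S$. By~\eqref{eq:probe} we conclude $f=h_A$.
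\end{proof}

For initial algebras we use the chain introduced by Ji\v{r}\'{\i}
Ad\'amek~\cite{a1}.

\begin{theorem}
\label{th:initial}
The functor $F$ has an initial algebra.
\end{theorem}

\begin{proof}
Form the chain $w_{i,j}:W_i\to W_j$ ($i\leq j\leq\kappa+1$) with
\[
W_0=\emptyset,\qquad W_{i+1}=FW_i,\qquad w_{i+1,j+1}=Fw_{i,j},
\]
and with colimits at limit ordinals. It stays in $\Class$ since
$\kappa\cdot\kappa=\kappa$. By Corollary~\ref{cor:accessible}, $F$
preserves the colimit $W_\kappa$, so
$w=w_{\kappa,\kappa+1}:W_\kappa\to FW_\kappa$ is invertible.

A homomorphism from the algebra $w^{-1}$ to an algebra $\beta:FB\to B$
is a function $h$ with $h=\beta\cdot Fh\cdot w$. The rule
$h_{i+1}=\beta\cdot Fh_i$ determines by recursion a cocone
$h_i:W_i\to B$, and $h_\kappa=h_{\kappa+1}w$ shows that $h_\kappa$ is
such a function. Any such $h$ satisfies
$hw_{i+1,\kappa}=\beta\cdot F(hw_{i,\kappa})$. Induction then gives
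$hw_{i,\kappa}=h_i$ for all $i<\kappa$, that is, $h=h_\kappa$.
\end{proof}

\begin{corollary}
On every class $X$ there exist a free $F$-algebra and a cofree
$F$-coalgebra. Moreover, $F(-)+X$ has a terminal coalgebra, i.e., $F$ is
iteratable in the sense of~\cite{amv}.
\end{corollary}

To see this, apply Theorem~\ref{th:initial} to $F(-)+X$, and
Theorem~\ref{th:terminal} to $F(-)\times X$ and to $F(-)+X$.

\begin{thebibliography}{MMMMM}
\bibitem[AM]{am}
        P.~Aczel and N.~Mendler,
        A Final Coalgebra Theorem,
        in: {\em Category Theory and Computer Science},
        LNCS~389, Springer, 1989, 357--365
\bibitem[A${}_1$]{a1}
        J.~Ad\'amek,
        Free Algebras and Automata Realizations in the Language of
        Categories,
        {\em Comment. Math. Univ. Carolinae} 15 (1974), 589--602
\bibitem[A${}_2$]{a2}
        J.~Ad\'amek,
        Algebraic Cocompleteness and Finitary Functors,
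        {\em Log. Methods Comput. Sci.} 17(2) (2021), 23:1--23:30;
        numbering as in arXiv:2102.06532
\bibitem[AMSW]{amsw}
        J.~Ad\'amek, S.~Milius, L.~Sousa and T.~Wi{\ss}mann,
        On Finitary Functors,
        arXiv:1902.05788, 2019
\bibitem[AMV]{amv}
        J.~Ad\'amek, S.~Milius and J.~Velebil,
        On Coalgebra Based on Classes,
        arXiv:cs/0306118, 2003
\bibitem[B]{b}
        M.~Barr,
        Terminal Coalgebras in Well-Founded Set Theory,
        {\em Theoret. Comput. Sci.} 114 (1993), 299--315
\bibitem[BD]{bd}
        B.~van den Berg and F.~De Marchi,
        Models of Non-Well-Founded Sets via an Indexed Final Coalgebra
        Theorem,
        arXiv:math/0508531, 2005
\bibitem[CHL]{chl}
        D.~Cancila, F.~Honsell and M.~Lenisa,
        Some Properties and Some Problems on Set Functors,
        {\em Electron. Notes Theor. Comput. Sci.} 164 (2006)
\bibitem[J]{j}
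        T.~Jech,
        {\em Set Theory}, third edition, Springer, 2003
\bibitem[K${}_1$]{k1}
        V.~Koubek,
        Set Functors,
        {\em Comment. Math. Univ. Carolinae} 12 (1971), 175--195
\bibitem[K${}_2$]{k2}
        V.~Koubek,
        Set Functor II: Contravariant Case,
        {\em Comment. Math. Univ. Carolinae} 14 (1973), 47--59
\bibitem[Ta]{ta}
        A.~Tarski,
        Sur la d\'ecomposition des ensembles en sous-ensembles presque
        disjoints,
        {\em Fund. Math.} 14 (1929), 205--215
\bibitem[Tr]{tr}
        V.~Trnkov\'a,
        Some Properties of Set Functors,
        {\em Comment. Math. Univ. Carolinae} 10 (1969), 323--352
\end{thebibliography}
\end{document}
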